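\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bb}{\bm b}
\newcommand{\by}{\bm y}
\newcommand{\seff}{\sigma_{eff}}
\newcommand{\xx}{\langle x^2\rangle}

\title{Transverse Sum Rules for Multi-Parton Interactions\\ and Bounds on $\seff$ for Correlated Partons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The rate of hard Multiple Parton Interactions (MPI) is usually quoted through the effective cross section $\seff$ of Double Parton Scattering (DPS). The summary of the workshop MPI@LHC 2012 \cite{mpi} recorded a conflict about its value. A reanalysis of CDF data gave $12.0\pm1.4^{+1.3}_{-1.5}$~mb \cite{bahr}, while Monte Carlo tunes gave $25$--$42$~mb. Generalized parton distributions (GPDs) from hard exclusive processes gave $\seff\ge32$~mb, provided that partons are uncorrelated. Since the data put exactly this hypothesis in doubt, we ask what GPDs imply for DPS when it is dropped.

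There are three results:
\begin{enumerate}
\item \emph{New sum rules.} Four families of transverse moments of the double parton distributions (DPDs) are fixed by GPDs, for arbitrary correlations. In particular
\begin{equation}
\sum_{a,c}\int dx_1dx_2\,x_1x_2\int d^2\by\;y^2\,F_{ac}(x_1,x_2,\by)=8A'(0),
\label{main}
\end{equation}
where $\by$ is the transverse distance between the partons and $A(t)$ is the total gravitational form factor of the proton.

\item \emph{Completeness.} For unpolarized partons, these relations and the known momentum and number sum rules exhaust the linear relations between DPDs and GPDs that follow from the conservation laws.

\item \emph{Bounds.} Let $\overline{\sigma}_T$ be the geometric part of $\seff$, averaged over parton pairs with momentum weights, and let $\xx=\sum_a\int dx\,x^2f_a(x)$. For non-negative DPDs,
\begin{equation}
\frac{32\pi}{3}\,\frac{A'(0)}{1-\xx}\;\le\;\overline{\sigma}_T\;\le\;18\pi\,\frac{A'(0)}{1-\xx},
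\label{window}
\end{equation}
which is about $19$--$31$~mb. The upper bound holds for any transverse profile. The lower bound holds for log-concave profiles and is sharp. Both allow correlations and any dependence on $x$ and flavour.
\end{enumerate}

Section 2 derives the sum rules, Section 3 the bounds, and Section 4 their consequences for models. The two longer proofs are given in the appendix.

\section{MPI and generalized parton distributions}

\subsection{State of the art}

Let $f_a(x,\bb)$ be the density of partons of type $a$ with momentum fraction $x$ at transverse position $\bb$. It is the Fourier transform of a GPD at zero skewness \cite{soper,burkardt,diehl02}, and its integral over $\bb$ is the ordinary density $f_a(x)$. The standard link to the colour-singlet DPD is the approximation of independent partons \cite{bdfs,dos},
\begin{equation}
F_{ac}(x_1,x_2,\by)\approx\int d^2\bb\;f_a(x_1,\bb+\by)\,f_c(x_2,\bb).
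\label{mf}
\end{equation}
This is the origin of the value of $32$~mb. Corrections from perturbative splitting and from diffraction have been estimated \cite{mpi,bdfs2}.

The known exact sum rules are those of Gaunt and Stirling \cite{gs}, proved to all orders in \cite{dps} and built into a position-space model in \cite{dglps}. Let $n_q(a)$ be $+1$ for $a=q$, $-1$ for $a=\bar q$ and $0$ otherwise, and let $N_q$ be the number of valence quarks of flavour $q$. Then
\begin{align}
\sum_c\int dx_2\,x_2\int d^2\by\,F_{ac}&=(1-x_1)\,f_a(x_1),\label{gs1}\\
\sum_c n_q(c)\int dx_2\int d^2\by\,F_{ac}&=\big(N_q-n_q(a)\big)\,f_a(x_1).\label{gs2}
\end{align}
These relations leave the dependence on $\by$ free, so they cannot set the scale of $\seff$.

Rinaldi and Ceccopieri \cite{rc} proposed to bound the distance between partons by means of $\seff$ itself. Fowlie, Moraes and Yang \cite{fmy} recently re-examined this proposal for a fully factorized DPD. They proved the sharp inequality $\langle y^2\rangle\ge4\seff/9\pi$, and showed that $\seff$ alone gives no upper bound on $\langle y^2\rangle$. Equation (\ref{main}) determines the momentum-weighted value of $y^2$ without any factorization ansatz.

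\subsection{Which moments do not depend on correlations?}

We use the light-front Fock expansion of a proton localized at the transverse origin \cite{soper,burkardt,diehl02}, at first in the regularized theory. A configuration is a finite set of partons $p_i=(a_i,x_i,\bb_i)$ with
\begin{equation}
\sum_i x_i=1,\qquad \sum_i n_q(a_i)=N_q,\qquad \sum_i x_i\bb_i=0 .
\label{cons}
\end{equation}
The squared wave functions define an ensemble of configurations. With $\by_{ij}=\bb_i-\bb_j$, the bare distributions are the ensemble averages \cite{diehl02,dos}
\begin{align}
f_a(x,\bb)&=\Big\langle\sum_i\delta_{aa_i}\,\delta(x-x_i)\,\delta^2(\bb-\bb_i)\Big\rangle,\nonumber\\
F_{ac}(x_1,x_2,\by)&=\Big\langle\sum_{i\ne j}\delta_{aa_i}\delta_{ca_j}\,\delta(x_1-x_i)\,\delta(x_2-x_j)\,\delta^2(\by-\by_{ij})\Big\rangle .
\label{defs}
\end{align}
As for the ordinary sum rules, we assume that there is no contribution concentrated at $x=0$ and that the momentum and valence integrals converge at small $x$.

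The first two conditions in eq.(\ref{cons}) give eqs.(\ref{gs1}) and (\ref{gs2}). The third comes from invariance under transverse boosts. Its one-body consequence is the vanishing of the anomalous gravitomagnetic moment \cite{bhms}. Its two-body consequences, together with one further consequence of flavour conservation, are as follows. With $q_v=q-\bar q$ and transverse indices $k,l$,
\begin{align}
\sum_c\int dx_2\,d^2\by\;x_2\,y^k\,F_{ac}(x_1,x_2,\by)&=\int d^2\bb\;b^kf_a(x_1,\bb),\label{s1}\\
\int dx_1dx_2\,d^2\by\;y^k\,F_{q_vr_v}&=\int dx\,d^2\bb\;b^k\big(N_rf_{q_v}-N_qf_{r_v}\big),\label{s2}\\
\sum_c\int dx_1dx_2\,d^2\by\;x_2\,y^ky^l\,F_{q_vc}&=\int dx\,d^2\bb\;b^kb^l\Big(f_{q_v}+N_q\sum_c xf_c\Big),\label{s3}\\
\sum_{a,c}\int dx_1dx_2\,d^2\by\;x_1x_2\,y^ky^l\,F_{ac}&=2\sum_c\int dx\,d^2\bb\;b^kb^l\,xf_c .\label{s4}
\end{align}

To prove them, note that $\by_{ii}=0$, so the term $j=i$ may be added to any sum that contains a factor $\by_{ij}$. Expanding and using eq.(\ref{cons}), we find in every configuration
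\begin{align}
\sum_{j\ne i}x_j\,y_{ij}^k&=b_i^k,\label{i1}\\
\sum_{j\ne i}n_r(a_j)\,y^k_{ij}&=N_r\,b_i^k-\sum_j n_r(a_j)\,b_j^k,\label{i2}\\
\sum_{j\ne i}x_j\,y_{ij}^ky_{ij}^l&=b_i^kb_i^l+\sum_jx_j\,b_j^kb_j^l .\label{i3}
\end{align}
Multiplying eq.(\ref{i1}) by $\delta_{aa_i}\delta(x_1-x_i)$, summing over $i$ and averaging gives eq.(\ref{s1}). In the same way, eq.(\ref{i2}) with weight $n_q(a_i)$ gives eq.(\ref{s2}). Equation (\ref{i3}) with weights $n_q(a_i)$ and $x_i$ gives eqs.(\ref{s3}) and (\ref{s4}). The algebra is that of Lagrange's identity for the moment of inertia, with $x_i$ in place of the masses.

The Fourier transforms of $\sum_c\int dx\,xf_c$ and $\int dx\,f_{q_v}$ are $A(t)$ and the Dirac form factor $F_1^q(t)$. Their second moments in $\bb$ are therefore $4A'(0)$ and $4F_1^{q\,\prime}(0)$. The trace of eq.(\ref{s4}) is eq.(\ref{main}), and the trace of eq.(\ref{s3}) is
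\begin{equation}
\sum_c\int dx_1dx_2\,d^2\by\;x_2\,y^2F_{q_vc}=4F_1^{q\,\prime}(0)+4N_qA'(0).
\end{equation}
The right-hand side of eq.(\ref{mf}) gives the same values. Thus the independent-parton formula is exact for these moments, however strong the correlations are.

Equations (\ref{s1}) and (\ref{s2}) are non-trivial in the presence of transverse spin. Since eq.(\ref{i1}) does not involve helicities, eq.(\ref{s1}) also holds when the first parton is polarized. A transversely polarized quark in an unpolarized proton of mass $m$ has the density $f^j_{\delta q}=-\epsilon^{jk}b^k m^{-1}\partial\bar E^q_T(x,b^2)/\partial b^2$, where $\bar E_T=E_T+2\tilde H_T$ \cite{dh}. Writing $F^j_{\delta q\,c}=\epsilon^{jk}y^k m\,h_{qc}(x_1,x_2,y^2)$ and integrating by parts, we obtain
\begin{equation}
m^2\sum_c\int dx_2\,d^2\by\;x_2\,y^2\,h_{qc}=\bar E_T^q(x_1,\xi=0,t=0).
\label{spin}
\end{equation}
This normalizes a correlation between quark spin and parton distance at every $x_1$.

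\subsection{Do the sum rules survive renormalization?}

They do, to all orders and without a matching term. We use three established facts about $\overline{\rm MS}$ distributions \cite{dos,dps,dgs}:
\begin{itemize}
\item One has $f(\bb)=Z\otimes f^{\rm bare}(\bb)$ and, at $\by\ne0$, $F=Z(\mu_1)\otimes Z(\mu_2)\otimes F^{\rm bare}$. Here $Z$ is the factor that renormalizes the ordinary parton densities.
\item This factor obeys $\sum_a\int dx\,xZ_{ac}(x)=1$ and $\sum_an_q(a)\int dx\,Z_{ac}(x)=n_q(c)$.
\item At each order, $F$ grows at most like $y^{-2}$ times logarithms as $y\to0$.
\end{itemize}
Write the bare sum rules in $4-2\epsilon$ dimensions. By the second fact, a factor $Z$ can be inserted without effect for each parton that is integrated with a momentum or valence weight. For the unintegrated parton in eq.(\ref{s1}), convolve both sides with $Z(\mu_1)$. All distributions are now renormalized.

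By the third fact, the weights $y^k$ and $y^ky^l$ make the $\by$ integrals converge at the origin with at least one power to spare. The limit $\epsilon\to0$ can therefore be taken under the integral. Equations (\ref{s1})--(\ref{s4}) follow at all scales for the position-space DPDs that enter the DPS cross section, with the perturbative splitting contribution included. In contrast, the $\by$ integrals in eqs.(\ref{gs1}) and (\ref{gs2}) need an extra subtraction.

The same argument shows that
\begin{equation}
M(\by)=\sum_{a,c}\int dx_1dx_2\,x_1x_2\,F_{ac}(x_1,x_2,\by)
\label{M}
\end{equation}
is independent of the scales. It is the correlation function of two light-ray integrals of the component $T^{++}$ of the energy-momentum tensor.

\subsection{Are there further sum rules?}

Consider a relation $\int w\,F=\int v\,f$ for unpolarized partons, with flavour sums understood, which holds for every ensemble obeying eq.(\ref{cons}). Constants can be absorbed in $v$. We take the weight $w(p,p')$ to be a continuous function of $(a,x)$, $(a',x')$ and $\by=\bb-\bb'$ for $x+x'<1$. It may be taken symmetric in $p$ and $p'$, because $F$ is.

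Then for any $0<\eta<1/2$, in the region $x,x'<1-\eta$, one has $w(p,p')=u(p,p')+u(p',p)$ with
\begin{align}
u={}&\alpha_a(x)\,x'+\sum_q\beta_a^q(x)\,n_q(a')+\gamma^k_a(x)\,x'y^k
+\sum_{q,r}\kappa^k_{qr}\,n_q(a)\,n_r(a')\,y^k\nonumber\\
&+\sum_q\lambda_q^{kl}\,n_q(a)\,x'y^ky^l+\lambda^{kl}\,xx'y^ky^l ,
\label{class}
\end{align}
where $\alpha,\beta,\gamma$ are functions and $\kappa,\lambda$ are constants. The proof is in Section \ref{app1}.

The six terms are the weights of eqs.(\ref{gs1}), (\ref{gs2}) and (\ref{s1})--(\ref{s4}), in this order. The list is therefore complete. In particular, the conservation laws do not fix any higher moment in $\by$, or the second moment at given $x_1$ and $x_2$.

\section{MPI and the effective cross section}

\subsection{What does the transverse profile determine?}

From now on the protons are unpolarized, and we keep the unpolarized colour-singlet term of the DPS cross section. We also assume that $F$ is non-negative and integrable in $\by$, as in the parton model. The splitting singularity is discussed in Section \ref{split}.

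For a pair $\zeta=(a,x_1;c,x_2)$, write without loss of generality
\begin{equation}
F_{ac}(x_1,x_2,\by)=f_a(x_1)\,f_c(x_2)\,K(\zeta)\,G_\zeta(y),\qquad\int d^2\by\,G_\zeta=1 .
\end{equation}
The effective cross section for the collision of pairs $\zeta$ and $\zeta'$ is then given by
\begin{equation}
\frac1{\seff(\zeta,\zeta')}=K(\zeta)\,K(\zeta')\int d^2\by\;G_\zeta\,G_{\zeta'} .
\label{seff}
\end{equation}
The factor $K$ describes longitudinal correlations, which can be studied separately in $pA$ collisions \cite{bsw}. For symmetric kinematics the geometric part is
\begin{equation}
\sigma_T(\zeta)=\Big(\int d^2\by\;G_\zeta^2\Big)^{-1}=K(\zeta)^2\,\seff(\zeta,\zeta).
\end{equation}
This is the quantity computed from the overlap function of an event generator, or from eq.(\ref{mf}).

Let $Y^2=\int d^2\by\,y^2G$. A rotationally symmetric profile satisfies
\begin{align}
\sigma_T&\le\tfrac{9\pi}{4}\,Y^2&&\text{for every }G\ge0,\label{up}\\
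\sigma_T&\ge\tfrac{4\pi}{3}\,Y^2&&\text{if $\ln G$ is concave on the plane.}\label{low}
\end{align}
Equation (\ref{up}) is the result of \cite{fmy}. Equation (\ref{low}) is proved in Section \ref{app2}, and is an equality for $G\propto e^{-y/\ell}$. Its one-dimensional counterpart is due to Bia{\l}obrzeski and Nayar \cite{bn}. The log-concave class contains $\exp[-(y/\ell)^\nu]$ for $\nu\ge1$ and all convolutions of log-concave densities, including the profile obtained from a dipole form factor.

\subsection{How large and how small can the effective cross section be?}

We denote by a bar the average over pairs $\zeta$ with weight proportional to $x_1x_2\int d^2\by\,F_{ac}$. Equations (\ref{gs1}) and (\ref{main}) give
\begin{equation}
\int d^2\by\,M=1-\xx,\qquad\int d^2\by\;y^2M=8A'(0),
\label{mom}
\end{equation}
and hence
\begin{equation}
\overline{Y^2}=\frac{8A'(0)}{1-\xx}.
\label{Y}
\end{equation}
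Equations (\ref{up}) and (\ref{low}) are linear in $\sigma_T$ and $Y^2$. Applying them to each pair and averaging proves eq.(\ref{window}).

A Gaussian has $\sigma_T=2\pi Y^2$. For Gaussian profiles whose widths depend in any way on $x_1$, $x_2$ and flavour, the bounds are therefore replaced by the identity
\begin{equation}
\overline\sigma_T=\frac{16\pi A'(0)}{1-\xx}.
\label{gauss}
\end{equation}

There is also a bound on the full $\seff$, which includes $K$ and asymmetric kinematics. Average eq.(\ref{seff}) over all four partons, each with the normalized weight $xf_a(x)$. The result is $\int d^2\by\,M^2$. Applying eq.(\ref{up}) to the profile $M/(1-\xx)$ gives
\begin{equation}
\Big\langle\frac1{\seff}\Big\rangle_{xf}\;\ge\;\frac{(1-\xx)^3}{18\pi A'(0)} .
\label{rate}
\end{equation}
One-body quantities alone thus guarantee a minimum mean DPS rate.

\subsection{Can the bounds be improved?}

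Take any ensemble of flavours and momentum fractions. In each configuration draw independent isotropic Gaussian vectors $\bm z_i$, with a common variance chosen at random independently of the configuration. Set $\bb_i=\bm z_i-\sum_jx_j\bm z_j$. Then eq.(\ref{cons}) holds and $\by_{ij}=\bm z_i-\bm z_j$. All pairs have the same profile, which can be any mixture of centred Gaussians. A rescaling gives $A'(0)$ any desired value. Three choices answer the question:
\begin{itemize}
\item The exponential is such a mixture, since $e^{-y}=\int_0^\infty du\,(\pi u)^{-1/2}e^{-u-y^2/4u}$. The lower bound in eq.(\ref{window}) is therefore attained for every longitudinal structure.
\item A fixed variance gives eq.(\ref{gauss}). The upper bound thus exceeds the best possible one by at most a factor $9/8$.
\item If half of the weight is put on a variance that tends to zero, then $\sigma_T\to0$ at fixed $A'(0)$. A lower bound in terms of $A'(0)$ and $\xx$ must therefore involve some condition on the shape.
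\end{itemize}

\subsection{What is the effect of evolution and splitting?}\label{split}

Apart from the conditions on the profile, the bounds use only $F\ge0$ and eq.(\ref{mom}). Leading-order evolution to higher scales at fixed $\by$ preserves positivity and leaves $M$ unchanged. The upper bound and eq.(\ref{rate}) therefore hold at all higher scales, with $\xx$ taken at the starting scale. The lower bound holds at every scale where the profiles are log-concave.

When the $1/y^2$ splitting term is included, $\seff$ needs a short-distance cutoff $y_0$ \cite{dgs}. Suppose that $0\le F^{\rm cut}\le F$, with $F^{\rm cut}=F$ for $y>y_0$, and let $W=\int d^2\by\,M^{\rm cut}$. The cutoff can only lower the second moment. The upper bound and eq.(\ref{rate}) then hold exactly with $1-\xx$ replaced by $W$. The matching relation of \cite{dgs,dglps} gives $W=1-\xx$ at $\mu\sim1/y_0$, up to corrections of order $\alpha_s$ and powers of $y_0$. The lower bound need not apply, since a pronounced splitting peak is not log-concave.

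\section{MPI and model building}

\subsection{Numerical values}

The dispersive analysis of \cite{cao} gives, in terms of the $D$-term,
\[
6A'(0)-\frac{9D}{2m^2}=(0.97\pm0.03~{\rm fm})^2,\qquad
6A'(0)-\frac{3D}{2m^2}=(0.70^{+0.03}_{-0.04}~{\rm fm})^2,
\]
in agreement with lattice QCD \cite{hps}. Eliminating $D$ gives $8A'(0)\approx0.35$~fm$^2$. The two errors are correlated, so we quote central values only. All cross sections below scale linearly with $A'(0)$. For the Les Houches benchmark densities at $\mu^2=2$~GeV$^2$ \cite{lh}, $\xx$ is a sum of Euler beta functions and equals $0.205$. These inputs give:
\begin{center}
\begin{tabular}{lll}
\hline
Quantity & Condition on the profiles & Result\\
\hline
$\overline{Y^2}$ & none & $0.44$~fm$^2$\\
$\overline\sigma_T$ & none & $\le31$~mb\\
$\overline\sigma_T$ & log-concave & $\ge19$~mb\\
$\overline\sigma_T$ & Gaussian & $28$~mb\\
$\langle1/\seff\rangle_{xf}^{-1}$ & none & $\le50$~mb\\
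\hline
\end{tabular}
\end{center}
Even for $\xx=0$ the lower bound would be about $15$~mb.

\subsection{Conclusions and next steps}

The momentum weights favour larger $x$ than most LHC measurements probe. The bounds therefore do not predict $\seff$ for an individual process at small $x$. They constrain any model of the whole proton, and in particular the hypothesis of a universal profile. The consequences are the following:
\begin{itemize}
\item A profile common to all parton pairs cannot give more than about $31$~mb, whatever its shape. The upper part of the range $25$--$42$~mb quoted in \cite{mpi} can describe only a subset of the pairs.

\item A common log-concave profile cannot give less than about $19$~mb, even for correlated partons. Within eq.(\ref{seff}), a value of $12$~mb requires at least one of three features: a profile that depends on $x$ or flavour, a profile that is not log-concave (as with hot spots or splitting), or $KK'\gtrsim1.5$ in the measured region.

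\item Correlations cannot lower $\seff$ by shrinking all distances. If they bring some pairs closer, eq.(\ref{Y}) forces other pairs further apart.

\item Existing models are affected. The Gaussian widths of the intrinsic DPD in \cite{dglps} correspond to $Y^2=0.73$--$1.10$~fm$^2$. By eq.(\ref{main}), such a component of a non-negative DPD can carry a weight of at most $0.49$, out of a total $\int d^2\by\,M\approx0.8$. Gaussian models with $x$-dependent widths \cite{corke,lovato} can use eq.(\ref{gauss}) to fix one parameter without DPS data.

\item Equations (\ref{main}) and (\ref{spin}) provide exact tests for future lattice and model calculations of DPDs.
\end{itemize}

\section{Appendix}

\subsection{Classification of the sum rules}\label{app1}

An ensemble may consist of a single configuration. The assumed relation therefore implies
\begin{equation}
\sum_{i\ne j}w(p_i,p_j)=\sum_iv(p_i)
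\label{point}
\end{equation}
for every configuration. Let $C_\sigma(p)$ run over the conserved quantities $x$, $xb^k$ and $n_q(a)$. A \emph{move} $\delta$ replaces a finite set of partons by another set with the same totals of all $C_\sigma$. Its \emph{size} is its total $x$. For a function $\phi$, let $\phi(\delta)$ be its sum over the new partons minus its sum over the old ones.

Two moves whose sizes add to less than $1$ can be applied to disjoint parts of one configuration, since spectators can always be chosen to complete eq.(\ref{cons}). Take the alternating sum of eq.(\ref{point}) over the four resulting configurations. Only the cross terms survive, so that
\begin{equation}
w(\delta,\delta')=0 .
\label{dd}
\end{equation}

\paragraph{Step 1.} A continuous function $\phi$ on $x<s$ that vanishes on all moves of size below $s$ is a linear combination of the $C_\sigma$.

Splitting a gluon into two at the same $\bb$ gives Cauchy's equation, so $\phi(g,x,\bb)=x\chi(\bb)$. Emitting a gluon from a quark or antiquark at the same $\bb$ gives $\phi(a,x,\bb)=x\chi(\bb)+e_a(\bb)$. The move $g\to q\bar q$ gives $e_{\bar q}=-e_q$. Splitting a gluon into equal halves at $\bb\pm\bm d$ shows that $\chi$ is affine. Finally, shifting a quark by $\bm d$ and a gluon with the same $x$ by $-\bm d$ shows that $e_q$ is constant.

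\paragraph{Step 2.} Choose reference partons with $x=\eta$: gluons at three non-collinear points, and one quark of each flavour at the origin. Let $\Pi\phi$ be the unique combination of the $C_\sigma$ that agrees with $\phi$ on these partons. A subscript on $\Pi$ indicates the argument of $w$ on which it acts.

Given $x,x'<1-\eta$ with $x+x'<1$, there is an $s$ with $\max(x,\eta)<s<1-\max(x',\eta)$. By eq.(\ref{dd}) and Step 1, $(1-\Pi_1)w(p,\delta')=0$ for every move $\delta'$ of size below $1-s$. Applying Step 1 to the second argument gives $(1-\Pi_2)(1-\Pi_1)w(p,p')=0$. Since $\Pi$ does not depend on $s$, throughout the region
\begin{equation}
w(p,p')=\sum_\sigma\big[C_\sigma(p)\,\phi_\sigma(p')+\psi_\sigma(p)\,C_\sigma(p')\big]
\label{rep}
\end{equation}
with continuous functions $\phi_\sigma$ and $\psi_\sigma$.

\paragraph{Step 3.} We now use the fact that $w$ depends on the positions only through $\by$. At each fixed $\bb$, let $P\phi$ be the combination of $x$ and the $n_q$ that agrees with $\phi$ at $(g,\eta,\bb)$ and at all $(q,\eta,\bb)$. Put $Q=1-P$. Both projections preserve the dependence on $\by$ alone, and $QC_\sigma=0$.

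Equation (\ref{rep}) gives $Q_1Q_2w=0$ and $Q_1P_2w=\sum_\sigma(Q\psi_\sigma)(p)\,C_\sigma(p')$. Evaluating the latter at $\bb=0$, $\bb'=-\by$ gives the first three terms of eq.(\ref{class}). The part $P_1Q_2w$ follows by exchanging $p$ and $p'$. The remaining part has the form
\[
P_1P_2w=xx'\,U(\by)+\sum_q\big[n_q(a)\,x'\,U_q(\by)+x\,n_q(a')\,U_q(-\by)\big]+\sum_{q,r}n_q(a)\,n_r(a')\,U_{qr}(\by),
\]
with $U$ even and $U_{qr}(\by)=U_{rq}(-\by)$. The functions $x$ and $n_q$ are linearly independent, so we can compare coefficients with the projection of eq.(\ref{rep}). With derivatives taken in the sense of distributions:
\begin{itemize}
\item $U(\bb-\bb')$ is a function affine in $\bb$ plus a function affine in $\bb'$. Its fourth derivatives vanish. Being even, it is a constant plus a quadratic form.
\item $U_q(\bb-\bb')$ is a function of $\bb'$ alone plus a function affine in $\bb'$. Its third derivatives vanish, so it has degree at most two.
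\item $U_{qr}(\bb-\bb')$ is a function of $\bb$ plus a function of $\bb'$. It has degree at most one.
\end{itemize}
All these terms are of the form (\ref{class}), which completes the proof.

\subsection{The lower bound for log-concave profiles}\label{app2}

Write $G=e^{-V(y)}$, with $V$ convex and non-decreasing on the support of $G$. Let $p$ be the probability contained within radius $y$, and let $g(p)=G(y)$. Since $dp=G\,d(\pi y^2)$,
\[
\frac1{\sigma_T}=\int_0^1dp\;g(p),\qquad \pi Y^2=\int_0^1dp\;\frac{1-p}{g(p)} .
\]
Put $\varphi(p)=\ln\big[g(p)/\sqrt{1-p}\,\big]$. Multiplying the two integrals and symmetrizing gives
\begin{equation}
\frac{\pi Y^2}{\sigma_T}=\int_0^1\!dp\int_0^1\!dp'\,\sqrt{(1-p)(1-p')}\;\cosh\big[\varphi(p)-\varphi(p')\big].
\label{cosh}
\end{equation}
We show that the integrand is largest, point by point, for the exponential profile $G_0=e^{-\rho}/2\pi$. For this profile the radius $\rho$ is related to $p$ by $1-p=(1+\rho)e^{-\rho}$, and $-d\ln g_0/dp=e^\rho/\rho$.

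We first prove that, for almost every $p$,
\begin{equation}
0\le-\frac{d\ln g}{dp}\le\frac{e^{\rho}}{\rho}.
\label{slope}
\end{equation}
Take a radius $y$ at which $V$ is differentiable. If $V'(y)=0$ there is nothing to prove. Otherwise set $t=yV'(y)$ and $H=2\pi yG(y)/V'(y)$, so that $-d\ln g/dp=1/H$. Convexity gives $G(y')\le G(y)\,e^{-V'(y)(y'-y)}$ for all $y'\ge0$. Integrating inside and outside the radius $y$ yields
\[
p\le H\,\frac{e^t-1-t}{t},\qquad 1-p\le H\,\frac{1+t}{t}.
\]
Both relations are equalities for $t=\rho$ and $H=\rho e^{-\rho}$. The first fraction increases with $t$ and the second decreases. Using the first inequality when $t\le\rho$ and the second when $t\ge\rho$, we find $H\ge\rho e^{-\rho}$. This is eq.(\ref{slope}).

Now let $k=1/[2(1-p)]$, so that $\varphi'=d\ln g/dp+k$. Equation (\ref{slope}) says that $\varphi_0'\le\varphi'\le k$. Moreover $2k=e^\rho/(1+\rho)\le e^\rho/\rho$, which means $k\le-\varphi_0'$. Hence $|\varphi'|\le-\varphi_0'$ almost everywhere. Since $\varphi$ is locally Lipschitz on $(0,1)$,
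\[
|\varphi(p)-\varphi(p')|\le|\varphi_0(p)-\varphi_0(p')| .
\]
The right-hand side of eq.(\ref{cosh}) is therefore at most its value for $G_0$. That profile has $Y^2=6$ and $\sigma_T=8\pi$, so $\pi Y^2/\sigma_T\le3/4$, which is eq.(\ref{low}).

\end{document}
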